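\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand\theintrothm{\Alph{introthm}}

\title{Nonexistence of distance-regular covers of complete graphs\\ on $75$, $76$ and $84$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that there are no distance-regular graphs with intersection arrays
$\{24,14,1;1,7,24\}$, $\{18,15,1;1,5,18\}$ or $\{20,15,1;1,5,20\}$.
We obtain two general existence conditions for antipodal distance-regular graphs of diameter three,
one of which excludes infinitely many parameter sets.
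We also show that no equiangular tight frame of $33$ vectors in $\C^{11}$ has a Seidel matrix of cube roots of unity.
The proofs use discriminant forms and embeddings into Niemeier lattices.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{$(n,r,c)$-cover} is a connected graph whose vertices are partitioned into $n$ cocliques of size $r\ge2$,
called \emph{fibres}, such that any two fibres are joined by a perfect matching and any two non-adjacent vertices
in different fibres have exactly $c$ common neighbours. For example, the icosahedron is a $(6,2,2)$-cover.
These graphs are the antipodal distance-regular graphs of diameter three. They have $nr$ vertices and intersection array
$\{n-1,(r-1)c,1;\,1,c,n-1\}$. Their eigenvalues are $n-1$, $-1$ and the two roots $\theta>0>\tau$ of
\begin{equation}\label{quad}
X^2-(n-2-rc)X-(n-1).
\end{equation}
We refer to \cite{BCN,DKT,GH} for the general theory.

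\medskip

The basic problem is to decide for which triples $(n,r,c)$ a cover exists.
For $r=2$ this is the existence problem for regular two-graphs.
For general $r$, necessary conditions and constructions were collected by Brouwer, Cohen and Neumaier \cite{BCN}
and by Godsil and Hensel \cite{GH}. To our knowledge, the undecided cases with the fewest vertices have been
$(25,3,7)$, $(19,4,5)$ and $(21,4,5)$. We settle all three.

\begin{introthm}\label{main}
There is no $(n,r,c)$-cover with $(n,r,c)=(25,3,7)$, $(19,4,5)$ or $(21,4,5)$.
\end{introthm}

The first and third cases follow from general conditions. We write $m=\theta-\tau$.
When one of $\theta$, $\tau$ has been singled out we call it $\rho$, and we call the other one $\sigma$.

\begin{introthm}\label{congruence}
Suppose that an $(n,r,c)$-cover has integral eigenvalues, that $n$ is odd, and that $m$ is divisible neither by $4$
nor by a prime congruent to $3$ modulo $4$. Let $\rho\in\{\theta,\tau\}$ be the eigenvalue divisible by the higher power of $2$,
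and let $r_\rho$ be the largest divisor of $r$ all of whose prime factors divide $\rho+1$. Then:
\begin{itemize}
\item[(a)] if $r$ is odd, $r_\rho\equiv 1 \pmod 4$;
\item[(b)] if $r$ is even, $r_\rho\equiv|\sigma| \pmod 4$.
\end{itemize}
\end{introthm}

For instance, let $N>1$ be a product of primes congruent to $1$ modulo $4$, and let $r\equiv3\pmod4$ divide $N-2$.
A cover with parameters
$$\bigl(N^2,\ r,\ (N^2-4)/r\bigr)$$
would have $\theta=N+1$, $\rho=\tau=1-N$ and $r_\rho=r$, so there is none.
The smallest member of this family is $(25,3,7)$. Part (b) excludes, among others, $(41,14,3)$ and $(71,18,4)$.

\begin{introthm}\label{bound}
Suppose that an $(n,r,c)$-cover with $r\geq3$ exists and that a prime $p$ divides both $r$ and $n-1$.
Then the eigenvalues are integers, exactly one $\rho\in\{\theta,\tau\}$ is congruent to $-1$ modulo $p$,
and its multiplicity $f$ satisfies
$$f\ \geq\ n-1+2\log_p(n-1).$$
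\end{introthm}

A cover is \emph{cyclic} if it has an automorphism of order $r$ which permutes every fibre cyclically.
Cyclic covers give rise to complex equiangular tight frames \cite{CGSZ}.
For $r=3$, the corresponding frames are those whose Seidel matrix consists of cube roots of unity.
They were studied by Bodmann, Paulsen and Tomforde \cite{BPT}, who constructed examples with $9$ and $81$ vectors.
The smallest case which they left undecided is that of $33$ vectors in $\C^{11}$.

\begin{introthm}\label{cyclic}
There is no cyclic $(33,3,9)$-cover. Consequently, no Hermitian $33\times33$ matrix $S$ with zero diagonal
and cube roots of unity elsewhere satisfies $S^2=32I+4S$.
\end{introthm}

We do not decide whether a non-cyclic $(33,3,9)$-cover exists.

\medskip

Our method is to attach an even lattice to an eigenspace of the cover.
The fibres determine most of its discriminant form and prevent its dual from containing short vectors.
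Lattices generated by a hypothetical configuration were used to exclude tight spherical designs by
Bannai, Munemasa and Venkov \cite{BMV} and by Nebe and Venkov \cite{NV}.
We combine this idea with Nikulin's theory of gluing \cite{Ni}, and with the device of studying a definite lattice
inside a Niemeier lattice, which is familiar from Kond\=o's work on K3 surfaces \cite{Ko}.
The inequality behind Theorem~\ref{bound} is the bound of Shult and Thas for partial $m$-systems of polar spaces \cite{ST};
we prove the version that we need.
Theorems~\ref{main}, \ref{congruence} and \ref{bound} require no computer calculation.
One case of Theorem~\ref{cyclic} uses Brouwer's result, obtained by computer, that the generalized quadrangle $H(4,4)$ has no spread.

\medskip

Section~\ref{background} recalls the facts about lattices that we use and introduces the lattice of a cover.
In Section~\ref{conditions} we prove Theorems~\ref{congruence} and~\ref{bound}.
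In Section~\ref{seventysix} we treat the parameters $(19,4,5)$, which completes the proof of Theorem~\ref{main}.
Section~\ref{ninetynine} contains the proof of Theorem~\ref{cyclic}.

\section{Background on lattices and covers}\label{background}

\subsection{Even lattices}

All lattices are positive-definite. We write $y^2=(y,y)$ for the norm of a vector, and a \emph{root} is a vector of norm $2$.
An even lattice $L$ has the discriminant group $D_L=L^*/L$, with the quadratic form $q(y)=y^2 \bmod 2\Z$.
This group is the orthogonal sum of its $p$-parts $D_{L,p}$.

The \emph{signature} ${\rm sig}\,D\in\Z/8\Z$ of a non-degenerate finite quadratic space $(D,q)$ is defined by
$$\sum_{y\in D}e^{\pi i q(y)}=\sqrt{|D|}\;e^{2\pi i\,{\rm sig}(D)/8}.$$
It is additive for orthogonal sums, and Milgram's formula \cite[Appendix 4]{MH} says that
\begin{equation}\label{milgram}
{\rm sig}\,D_L\equiv {\rm rk}\,L \pmod 8.
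\end{equation}
Let $\chi$ be the non-trivial Dirichlet character modulo $4$. The classical evaluation of Gauss sums gives
\begin{equation}\label{gauss}
i^{\,{\rm sig}\,D}=\begin{cases}\chi(|D|)&\text{if $|D|$ is odd},\\
i^u&\text{if $D$ is cyclic of order $2^e$, with a generator of norm $u/2^e$}.\end{cases}
\end{equation}
An anisotropic space of $3$-power order is trivial, or is $\F_3$ with $q(a)=\pm\frac23a^2$, or is
$\F_3^2$ with $q(a,b)=\frac23(a^2+b^2)$. The signatures are $0$, $\pm2$ and $4$ respectively.

\begin{thm}[Nikulin \cite{Ni}, Propositions 1.4.1 and 1.6.1, Corollary 1.10.2]\label{nikulin}
Let $M$ be an even lattice.
\begin{itemize}
\item[(i)] Even overlattices of $M$ correspond to isotropic subgroups $H\subseteq D_M$.
The overlattice belonging to $H$ has discriminant group $H^\perp/H$.
\item[(ii)] If $T$ is an even lattice, the graph of an isometry $(D_M,q)\cong(D_T,-q)$ defines an even unimodular lattice $N$
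with $M\oplus T\subseteq N\subseteq M^*\oplus T^*$. For $(y,z)\in N$ one has $y\in M$ if and only if $z\in T$.
\item[(iii)] Such a lattice $T$ of rank $t$ exists whenever $8$ divides ${\rm rk}\,M+t$ and $D_M$ can be generated by fewer than $t$ elements.
\end{itemize}
\end{thm}

A \emph{Niemeier lattice} is an even unimodular lattice of rank $24$.

\begin{thm}[Niemeier, Conway, Venkov; see \cite{CS}, Chapters 16 and 18]\label{niemeier}
A Niemeier lattice without roots is isometric to the Leech lattice.
In every other Niemeier lattice the root system has rank $24$, and its irreducible components all have the same Coxeter number.
If one component is $A_2$, then the root system is $A_2^{12}$ and the glue code in $(A_2^*/A_2)^{12}$ is the ternary Golay code.
\end{thm}

The ternary Golay code is self-dual of length $12$, and its non-zero weights are $6$, $9$ and $12$.

\subsection{The lattice of a cover}

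Let $A$ be the adjacency matrix of an $(n,r,c)$-cover. We regard vectors as functions on the vertices
and write $a\cdot b$ for the standard inner product.
For a fibre $F$, let $E_F\cong A_{r-1}$ be the lattice of integral vectors supported on $F$ with sum zero, and put $E=\bigoplus_FE_F$.

The dual $E^*$ consists of the vectors whose entries on each fibre have sum zero and are congruent to one another modulo $\Z$.
We say that $a\in E^*$ has \emph{class} $j\in\Z/r\Z$ on $F$ if these entries are congruent to $-j/r$. Then, for $0\le j<r$,
\begin{equation}\label{fibrenorm}
\sum_{x\in F}a_x^2\ \in\ \frac{j(r-j)}r+2\Z_{\geq0}.
\end{equation}
The classes identify $E^*/E$ with $(\Z/r\Z)^n$. Each vertex has one neighbour in every other fibre,
so $A$ acts on this group as $J-I$, where $J$ is the all-ones matrix.

On $E\otimes\R$ the matrix $A$ has trace zero and is annihilated by the polynomial (\ref{quad}). Therefore
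\begin{equation}\label{numerics}
\theta\tau=-(n-1),\qquad(\theta+1)(\tau+1)=-rc,\qquad f=\frac{(r-1)\,n\,|\sigma|}{m},
\end{equation}
where $f$ is the dimension of the $\rho$-eigenspace $V\subseteq E\otimes\R$.
If $\theta+\tau\neq0$, the two multiplicities differ, and hence $\theta$ and $\tau$ are integers.

Assume from now on that the eigenvalues are integers. Let $P=(A-\sigma)/(\rho-\sigma)$ be the orthogonal projection
of $E\otimes\R$ onto $V$. We equip $V$ with the inner product
$$(a,b)=\frac{a\cdot b}{m},\qquad\text{and we put}\qquad K=mP(E)=(A-\sigma)E\subseteq E.$$
For a vertex $x$ in the fibre $F$, let $\bar x=mP(e_x-\frac1r{\bf 1}_F)$. Then
\begin{equation}\label{vertex}
(\bar x,a)=a_x\quad(a\in V),\qquad r\bar x\in K,\qquad \bar x^2=\frac{(r-1)|\sigma|}r.
\end{equation}

\begin{lem}\label{disc}
The lattice $K$ is even of rank $f$, and $K^*=E^*\cap V$. Let $p$ be a prime not dividing $m$,
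and let $p^e$ be the exact power of $p$ dividing $r$.
\begin{itemize}
\item[(a)] If $p\mid\rho+1$, then $D_{K,p}\cong(\Z/p^e\Z)^{n-1}$.
\item[(b)] If $p\nmid\rho+1$, then taking classes identifies $D_{K,p}$ with the cyclic group of order $p^e$
formed by the constant vectors in the $p$-part of $(\Z/r\Z)^n$.
\end{itemize}
In particular, every prime factor of $|D_K|$ divides $rm$.
\end{lem}

\begin{proof}
For $v,v'\in E$ we have
\begin{equation}\label{form}
(mPv,mPv')=\pm\, v\cdot(A-\sigma)v'.
\end{equation}
Both $v\cdot v$ and $v\cdot Av$ are even, so $K$ is even.
For $a\in V$ we have $(mPv,a)=v\cdot a$, which gives $K^*=E^*\cap V$.

After tensoring with the $p$-adic integers, $P$ is an idempotent endomorphism of $E$ and of $E^*$, with images $K$ and $K^*$.
So $D_{K,p}$ is the image of $P$ on the $p$-part of $E^*/E$. We may assume that $e\geq1$.
By (\ref{numerics}) and $p\nmid m$, one of $\rho+1$ and $\sigma+1$ is prime to $p$ and the other is divisible by $p^e$.
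In case (b), $P$ therefore acts as a unit multiple of $J$, whose image consists of the constant vectors.
In case (a) the same holds for $1-P$, and the image of $P$ is a complement to the constant vectors.
\end{proof}

\section{Conditions from the discriminant form}\label{conditions}

In this section we first use the signature of $D_K$, and then its number of generators.

\begin{proof}[Proof of Theorem~\ref{congruence}]
Since $n$ is odd, $\theta\tau$ is even. As $4\nmid m$, the two eigenvalues have different $2$-adic valuations,
and $|\sigma|/m$ is a $2$-adic unit. Moreover $\rho$ is even, so $r_\rho$ is odd.
Write $r=2^er'$ with $r'$ odd.

Consider an odd prime $p$. If $p\mid m$ then $\chi(p)=1$. If $p\nmid m$ and $p\mid\rho+1$, then $|D_{K,p}|$ is a square by
Lemma~\ref{disc}(a). In the remaining case $|D_{K,p}|$ is the $p$-part of $r$.
Thus (\ref{milgram}) and (\ref{gauss}) give
\begin{equation}\label{sigeq}
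i^{f}=i^{\,{\rm sig}\,D_{K,2}}\,\chi(r')\,\chi(r_\rho).
\end{equation}

(a) Let $r$ be odd. By (\ref{fibrenorm}) we have $a\cdot a\in\frac2r\Z$ for all $a\in K^*$, so $(a,a)$ is a $2$-adic integer.
Hence $q$ takes integral values on $D_{K,2}$. The Gauss sum of $D_{K,2}$ is then real, and $i^{\,{\rm sig}\,D_{K,2}}=1$.
By (\ref{numerics}), $f$ is the product of $r-1$ and a $2$-adic unit, so $i^f=\chi(r)$.
Now (\ref{sigeq}) reads $\chi(r_\rho)=1$.

(b) Let $r$ be even. Then $\theta+\tau=n-2-rc$ is odd, so $m$ is odd and $m\equiv1\pmod4$.
By Lemma~\ref{disc}(b), $D_{K,2}$ is cyclic of order $2^e$, generated by an element which has class $r'$ on every fibre.
By (\ref{fibrenorm}) its norm is $u/2^e$, where $u\equiv wr'\pmod 4$ and $w=n(r-1)$.
By (\ref{numerics}) we have $f\equiv w|\sigma|\pmod4$. Since $i^k=i\chi(k)$ for odd $k$, equation (\ref{sigeq}) becomes
$$\chi(w|\sigma|)=\chi(wr')\,\chi(r')\,\chi(r_\rho),$$
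that is, $\chi(|\sigma|)=\chi(r_\rho)$.
\end{proof}

For Theorem~\ref{bound} we need a counting lemma.

\begin{lem}[cf.\ Shult and Thas \cite{ST}]\label{opposite}
Let $W$ be a finite vector space over $\F_p$ with a non-degenerate symmetric bilinear form.
Let $U_1,\dots,U_n$, $n\ge2$, be non-zero subspaces of the same dimension such that
$U_j\subseteq U_j^\perp$ for all $j$, and $U_j^\perp\cap U_l=0$ for $j\neq l$. Then $|W|\geq(n-1)^2$.
\end{lem}

\begin{proof}
Put $Q=|U_j|$ and $z=|W|/Q^2-1$. The subspaces meet pairwise in $0$, so $z\geq0$, and the complement $X$ of their union has
$|W|-1-n(Q-1)$ elements. For $w\in X$, let $k(w)$ be the number of $j$ with $w\in U_j^\perp$.
The union meets $U_j^\perp$ in $U_j$, and it meets $U_j^\perp\cap U_l^\perp$ in $0$. Hence
$$\sum_{w\in X}k(w)=nQz,\qquad\sum_{w\in X}k(w)(k(w)-1)=n(n-1)z.$$
If $z>0$, the Cauchy--Schwarz inequality gives $nQ^2z\leq|X|\,(n-1+Q)$. This also holds if $z=0$. Finally,
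$$|X|\,(n-1+Q)-nQ^2z=(Q-1)\bigl(|W|-(n-1)^2\bigr),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The polynomial (\ref{quad}) is congruent to $X(X+1)$ modulo $p$. So $\theta+\tau\ne0$, the eigenvalues are integers,
and we can name them so that $\rho\equiv-1$ and $\sigma\equiv0\pmod p$. In particular $p\nmid m$.

Let $W$ be the quotient of $K/pK$ by the radical of its bilinear form.
The dimension of this radical is the number of generators of $D_{K,p}$, so Lemma~\ref{disc}(a) gives $\dim W=f-(n-1)$.

The discriminant group of $E_F$ is cyclic of order $r$, so the standard form on $E_F/pE_F$ has a one-dimensional radical.
Choose a complement $C_F$ to this radical, and let $U_F\subseteq W$ be its image under $v\mapsto mPv$.
By (\ref{form}), the images of $v\in C_F$ and $v'\in C_{F'}$ have inner product $\pm v\cdot Av'$.
This vanishes if $F=F'$. If $F\neq F'$, the matching identifies $E_{F'}$ isometrically with $E_F$
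and turns $v\cdot Av'$ into the standard form, so $C_F$ and $C_{F'}$ are perfectly paired.
Thus the $U_F$ have dimension $r-2>0$ and satisfy the hypotheses of Lemma~\ref{opposite}.
We conclude that $p^{\,f-n+1}\geq(n-1)^2$.
\end{proof}

\begin{cor}\label{two}
There is no $(25,3,7)$-cover and no $(21,4,5)$-cover.
\end{cor}

\begin{proof}
For $(25,3,7)$ we have $\theta=6$, $\tau=-4$ and $m=10$. So $\rho=-4$ and $r_\rho=3$, against Theorem~\ref{congruence}(a).
For $(21,4,5)$ we have $\theta=4$ and $\tau=-5$. Taking $p=2$ in Theorem~\ref{bound}, we get $\rho=-5$ and $f=28$.
This would require $2^{8}\geq20^2$.
\end{proof}

\section{The parameters $(19,4,5)$}\label{seventysix}

Theorems~\ref{congruence} and~\ref{bound} do not exclude this case. Here we use the root systems of the Niemeier lattices.

Suppose that a $(19,4,5)$-cover exists. Then $\theta=3$, $\tau=-6$ and $m=9$. We take $\rho=-6$, so that $K$ has rank $19$.
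Let $M$ be a maximal even overlattice of $K$. Then $D_M$ is anisotropic and $M^*\subseteq K^*$.

\begin{lem}\label{nineteen}
The group $D_M$ is cyclic of order $12$, and every $y\in M^*\setminus M$ satisfies $y^2>2$.
\end{lem}

\begin{proof}
By Lemma~\ref{disc}, only the primes $2$ and $3$ divide $|D_K|$, and $D_{K,2}$ is cyclic of order $4$.
By (\ref{vertex}) it is generated by any $\bar x$, and $\bar x^2=9/4$. This space is anisotropic of signature $1$,
so $D_{M,2}=D_{K,2}$. By (\ref{milgram}), the anisotropic space $D_{M,3}$ has signature $19-1\equiv2\pmod 8$.
It is therefore generated by an element $w$ of order $3$ and norm $2/3$.

Let $y\in M^*$ represent $j\bar x+lw\neq0$, with $j\in\Z/4\Z$ and $l\in\Z/3\Z$. Then
$$y^2\equiv \tfrac14j^2+\tfrac23l^2\pmod 2.$$
Taking classes is a homomorphism $K^*/K\to(\Z/4\Z)^{19}$. It kills the $3$-part and sends
$\bar x=(3-A)(e_x-\frac14{\bf 1}_F)$ to the constant vector $-1$. So $y$ has class $-j$ on every fibre.

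If $j$ is odd, (\ref{fibrenorm}) gives $y^2\geq 19\cdot\frac34\cdot\frac19>1$.
Since $y^2$ is congruent to $\frac14$ or $\frac{11}{12}$ modulo $2$, it follows that $y^2>2$.
If $j=2$, then (\ref{fibrenorm}) gives $y^2\geq\frac{19}9>2$.
If $j=0$, then $y^2\equiv\frac23$, and it remains to exclude $y^2=\frac23$.
In that case $y$ has integral entries and $\sum_x|y_x|\leq y\cdot y=6$.
But $Ay=-6y$, so a vertex with a non-zero entry and its neighbours together contribute at least $7$ to this sum.
\end{proof}

\begin{prop}\label{no76}
There is no $(19,4,5)$-cover.
\end{prop}

\begin{proof}
By Theorem~\ref{nikulin} and Lemma~\ref{nineteen}, there is an even lattice $T$ of rank $5$ and determinant $12$
which glues with $M$ to a Niemeier lattice $N$.
If $(y,z)\in N$ is a root, then $y\in M$ by Lemma~\ref{nineteen}, and hence $z\in T$.
Both lattices are even, so every root of $N$ lies in $M$ or in $T$.

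By Hermite's inequality, the minimum of $T$ is at most $(4/3)^2\cdot12^{1/5}<4$. So $T$ contains a root.
By Theorem~\ref{niemeier}, the root system of $T$ then has rank $5$, and its components have equal Coxeter numbers.
It must be $A_1^5$, $A_5$ or $D_5$. These root lattices have determinants $32$, $6$ and $4$.
But a sublattice of finite index in $T$ has determinant divisible by $12$, a contradiction.
\end{proof}

Together with Corollary~\ref{two}, this proves Theorem~\ref{main}.

\section{Cyclic covers with parameters $(33,3,9)$}\label{ninetynine}

We first check that the second assertion of Theorem~\ref{cyclic} follows from the first.
Let $\omega=e^{2\pi i/3}$, and let $S$ be a matrix as in the theorem.
On $\{1,\dots,33\}\times\langle\omega\rangle$, join $(j,\zeta)$ to $(l,\zeta')$ if $\zeta=S_{jl}\zeta'$.
For $j\neq l$, the $31$ cube roots of unity $S_{jk}S_{kl}/S_{jl}$, $k\ne j,l$, have sum $4$.
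So they take the values $1$, $\omega$, $\omega^2$ exactly $13$, $9$, $9$ times, and the graph is a cyclic $(33,3,9)$-cover.

For the rest of the paper we suppose that such a cover exists. Let $g$ be an automorphism of order $3$
which permutes each fibre cyclically.

\subsection{Two possible discriminant forms}

We have $\theta=8$, $\tau=-4$ and $m=12$. We take $\rho=8$, so that $\dim V=22$.
The automorphism $g$ acts isometrically on $V$, and $1+g+g^2=0$ there.
From the definition of $\bar x$ we obtain
\begin{equation}\label{products}
(\bar x,\bar z)=\tfrac83,\quad-\tfrac43,\quad\tfrac23\quad\text{or}\quad-\tfrac13,
\end{equation}
according as $x$ and $z$ are equal, distinct in the same fibre, adjacent, or none of these.

Let $L\supseteq K$ be the lattice generated by all differences $\bar x-\bar z$.
Call $y\in V$ \emph{integral} if all its entries $y_x=(\bar x,y)$ are integers.
By (\ref{products}), $L$ is even and consists of integral vectors.
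The entries of any vector in $L^*$ are all congruent to one another modulo $\Z$.

\begin{lem}\label{short}
Let $0\ne y\in L^*$. Then $y^2\geq3/2$. If $y$ is not integral, then $y^2\geq11/6$.
\end{lem}

\begin{proof}
If $y$ is not integral, its class is non-zero on every fibre, and (\ref{fibrenorm}) gives $y\cdot y\geq22$.
If $y$ is integral, the equation $Ay=8y$ shows that its positive entries have sum at least $9$,
and likewise for $-y$. Hence $y\cdot y\geq18$.
\end{proof}

Let $M$ be maximal among the $g$-invariant even overlattices of $L$ which consist of integral vectors.
All the $\bar x$ lie in $M^*$ and represent the same element of $D_M$, of order $3$ and norm $2/3$.
Thus $D_M=\langle\bar x\rangle\perp D'$, where $D'$ consists of the cosets of integral vectors.
By maximality, $D'$ has no non-zero $g$-invariant isotropic subgroup.

\begin{lem}\label{cases}
One of the following holds:
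\begin{itemize}
\item[(I)] $D'\cong\F_2^2$, and its three non-zero elements have norm $1$;
\item[(II)] $D'\cong\F_3^2$ with $q(b,c)=\frac23(b^2+c^2)$, and $g$ acts trivially on $D_M$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{disc}, $D'=D'_2\perp D'_3$.
Suppose that $D_2'\ne0$ has exponent $2^k$. The identity $y^2=-2(y,gy)$ shows that all its norms lie in $2^{1-k}\Z$.
If $k\geq2$, the subgroup $2^{k-1}D'_2$ would be isotropic and invariant. So $k=1$ and the norms are integers.
A non-zero isotropic element $y$ would give the invariant isotropic subgroup $\{0,y,gy,g^2y\}$.
Hence $D_2'$ is an anisotropic quadratic space over $\F_2$ with non-degenerate bilinear form.
It is therefore the space in (I), which has signature $4$.

The subgroup of $D'_3$ fixed by $g$ is killed by $3$ and is anisotropic, so it is non-degenerate.
Its orthogonal complement is a $g$-invariant $3$-group without non-zero fixed elements, and hence is trivial.
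So $D'_3$ is anisotropic and $g$ acts trivially on it.

By (\ref{milgram}), $D'$ has signature $22-2\equiv4\pmod8$. This leaves the two stated cases.
\end{proof}

\subsection{Case (I): the Leech lattice}

Consider a non-degenerate Hermitian space of dimension $6$ over $\F_4$.
We call its totally isotropic subspaces of dimension $1$, $2$ and $3$ \emph{points}, \emph{lines} and \emph{generators}.
There are $891$ generators, and each line lies in three of them.
Non-degenerate subspaces of dimension $2$, $3$ and $5$ contain $3$, $9$ and $165$ points,
and those of dimension $4$ and $5$ contain $27$ and $297$ lines.
We use the following known results.
\begin{itemize}
\item[(H1)] Let $u$ and $v$ be vectors of norm $4$ in the Leech lattice with $(u,v)=2$.
There are $891$ vectors of norm $4$ having inner product $2$ with both $u$ and $v$.
Their projections to $\langle u,v\rangle^\perp$ can be labelled by the generators so that two projections have inner product
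$-\frac43$, $\frac23$ or $-\frac13$ when the generators meet in dimension $2$, $1$ or $0$ respectively \cite{CK}.
\item[(H2)] The graph on the generators, adjacent when they meet in a line, has automorphism group $P\Gamma U_6(2)$ \cite[Section 9.4]{BCN}.
\item[(H3)] (Brouwer; see \cite[3.4.1]{PT}.) The $165$ points of a non-degenerate $5$-dimensional Hermitian space over $\F_4$
cannot be partitioned into $33$ lines.
\end{itemize}

\begin{prop}\label{caseone}
Case (I) does not occur.
\end{prop}

\begin{proof}
Let $T$ have a basis $u$, $v$ with $u^2=v^2=4$ and $(u,v)=2$. In $D_T$ the elements of order $2$ have norm $1$,
and $t=(u+v)/3$ has order $3$ and norm $4/3$. So $M$ and $T$ glue to a Niemeier lattice $N$ containing all the vectors $\bar x+t$.

Suppose that $(y,z)\in N$ is a root with $z\neq0$. The non-zero norms in $T^*$ which are at most $2$ are $\frac13$, $1$ and $\frac43$,
so $y^2$ is $\frac53$, $1$ or $\frac23$. The integral vectors of $M^*$ have integral norm,
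so all three values contradict Lemma~\ref{short}.
Thus the roots of $N$ are orthogonal to $T$, and $N$ is the Leech lattice by Theorem~\ref{niemeier}.

The projections in (H1) are exactly the vectors of norm $8/3$ in $\bar x+M$. This set is preserved by $g$.
By (H2), $g$ acts on the generators as an element of order $3$ in $PGU_6(2)$. Let $\gamma$ be a unitary map representing it.
Since $(y,gy)=-\frac43$ for vectors $y$ of norm $\frac83$, the generators $\pi$, $\gamma\pi$, $\gamma^2\pi$ are always distinct
and meet pairwise in lines. They cannot span a totally isotropic space of dimension $4$, so they share one line.
Consequently $\gamma$ fixes no generator, but it fixes at least $891/3=297$ lines.

The map $\gamma^3$ is a scalar $\lambda$. For $\lambda\ne1$ the polynomial $X^3-\lambda$ is irreducible over $\F_4$,
and no line could be fixed. So $\gamma^3=1$, and the Hermitian space is the orthogonal sum of the three eigenspaces of $\gamma$.
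Their dimensions are not all even, because no generator is fixed. The remaining possibilities are as follows.
$$\begin{array}{l|cccc}
\text{dimensions}&(5,1,0)&(4,1,1)&(3,3,0)&(3,2,1)\\ \hline
\text{number of fixed lines}&297&27&81&27
\end{array}$$
So the first one holds, and all fixed lines lie in the $5$-dimensional eigenspace.

Each fibre of the cover corresponds to the three generators through a fixed line.
The inner product $-\frac13$ occurs between any two fibres, so the corresponding lines have no common point.
We have found $33$ disjoint lines of $5$ points each, contrary to (H3).
\end{proof}

\subsection{Case (II): the Niemeier lattice of type $A_2^{12}$}

Now $D_M=\F_3^3$, with $q(a,b,c)=\frac23(a^2+b^2+c^2)$ and $\bar x=(1,0,0)$.
There are four non-zero isotropic subgroups, generated by
$$(1,1,1),\qquad(1,1,-1),\qquad(1,-1,1),\qquad(1,-1,-1).$$
Let $M_1,\dots,M_4$ be the corresponding even overlattices. They are $g$-invariant of determinant $3$,
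and $M$ is the set of integral vectors in each of them.

By (\ref{milgram}), $D_{M_j}$ has signature $-2$, so $M_j$ glues with $A_2$ to a Niemeier lattice.
By Lemma~\ref{short}, a vector of this lattice with both components non-zero has norm at least $\frac32+\frac23>2$.
So $A_2$ is a component of its root system, and Theorem~\ref{niemeier} shows that $M_j$ has root system $A_2^{11}$.
The component containing a root $y$ is $\{\pm y,\pm gy,\pm g^2y\}$. It is either contained in $M$ or disjoint from $M$.
Thus $M$ has root system $A_2^{11-k}$ for some $k$.
For every $j$, the other $k$ components of $M_j$ span the same subspace $U$, namely the orthogonal complement of the roots of $M$.

We use the components of $M_1$ as coordinates. Each $y\in M_1^*$ then determines a word of the Golay code,
whose twelfth entry vanishes if and only if $y\in M_1$. Let $\Omega$ be the set of the $k$ positions belonging to $U$.

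\begin{lem}\label{knine}
We have $k=9$.
\end{lem}

\begin{proof}
The component of $\bar x$ in one of the eleven planes lies in $A_2^*$ if and only if the roots of that plane are integral.
Since $(g-1)A_2^*=A_2$, the word of $(g-1)\bar x\in M$ has support exactly $\Omega$. Hence $k$ is $0$, $6$ or $9$.

Suppose that $k=0$. Since $M$ has determinant $27$, the code $M^*/A_2^{11}\subseteq\F_3^{11}$ has dimension $7$.
A word of weight $w$ is represented by a vector of norm $2w/3$, so Lemma~\ref{short} excludes the weights $1$ and $2$.
A word of weight $3$ would give a vector of norm $2$ outside $A_2^{11}$. Its image in $D_M$ is isotropic,
so it would be an additional root of some $M_j$, which is impossible.
The columns of a parity check matrix are thus $11$ points of $PG(3,3)$, no three of them collinear.
But such a set has at most $3^2+1$ points \cite{Bo}.

Suppose that $k=6$. Choose roots $y_2\in M_2$ and $y_3\in M_3$ with images $(1,1,-1)$ and $(1,-1,1)$ in $D_M$.
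Then $y_2-y_3$ lies in $U$ and in $M_1^*\setminus M_1$.
Its word and the word of $(g-1)\bar x$ span a two-dimensional code supported on seven positions.
Up to sign this code has four non-zero words, and at each position at least one of them vanishes.
So one of them has weight at most $5$, which is impossible in the Golay code.
\end{proof}

\begin{prop}\label{casetwo}
Case (II) does not occur.
\end{prop}

\begin{proof}
Let $v\in\Omega$, and let $y$ be a root in the $v$-th plane. The numbers $(\bar x,g^jy)$, for all $x$ and $j$,
lie in one non-zero coset of $\frac13\Z/\Z$. The shortest vectors of the plane whose inner products with the $g^jy$ lie in this coset
have norm $2/9$ and form one orbit $\{c_v,gc_v,g^2c_v\}$.
We identify the $v$-th copy of $A_2^*/A_2$ with $\F_3$ by sending $(g-1)c_v$ to $1$.

Let $\Pi$ be one of the two planes outside $U$, and suppose that the $\Pi$-component of $\bar x$ is non-zero.
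It lies in $A_2^*$, and $\bar x^2=9\cdot\frac29+\frac23$. So this component has norm $\frac23$,
the component in the other plane outside $U$ is zero, and the $U$-component has the form
$$\bar x^U=\bigl(g^{\,e_x(v)}c_v\bigr)_{v\in\Omega}\qquad\text{for a function } e_x:\Omega\to\F_3.$$
For two such vertices, the word of $\bar z-\bar x$ restricts to $e_z-e_x$ on $\Omega$.

The six vectors of norm $\frac23$ in $A_2^*\subseteq\Pi$ are $\pm p$, $\pm gp$, $\pm g^2p$.
Let $x_1,\dots,x_\alpha$ be the vertices with $\Pi$-component $p$, and let $z_1,\dots,z_\beta$ be those with $\Pi$-component $-p$.
These represent, once each, the fibres with non-zero $\Pi$-component. The $\bar x$ span $V$, so we may assume that $\alpha\geq1$.

\medskip\noindent\emph{Step 1: a linear relation.}
Regard $V$ as a complex vector space on which $g$ acts as $\omega$, and let $h$ be the Hermitian form with real part $(\ ,\ )$,
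linear in the first variable. By (\ref{products}),
\begin{equation}\label{herm}
h(\bar z,\bar x)\in\tfrac23\{1,\omega,\omega^2\}\qquad\text{if $x$ and $z$ lie in different fibres.}
\end{equation}
By (\ref{vertex}) we have $\sum_x(y,\bar x)\bar x=12y$ for all $y\in V$.
Equivalently, $\sum h(y,\bar x)\bar x=8y$, where the sum is over one vertex from each fibre.
Taking $y=p$ and comparing components in $\Pi$ and in $U$, we find that
\begin{equation}\label{balance}
\alpha+\beta=12,\qquad\sum_j\bar x_j^U=\sum_l\bar z_l^U.
\end{equation}

\medskip\noindent\emph{Step 2: the functions $e_x$.}
The Golay words supported on $\Omega$ form a three-dimensional code containing the constant functions.
The minimum weight is $6$, so each non-constant word takes every value exactly three times.
We may therefore identify $\Omega$ with $\F_3^2$ so that this code consists of the affine functions.
By self-duality, the restriction of any Golay word to $\Omega$ is orthogonal to the affine functions,
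and so it is a polynomial of degree at most $2$.

Choose the $c_v$ so that $e_{x_1}=0$. Then each $e_{x_j}$ is affine, say with linear part $a_j$.
If $a_j=a_{j'}$ with $j\ne j'$, then $|h(\bar x_j,\bar x_{j'})|\geq2-\frac23$, contrary to (\ref{herm}).
So the $a_j$ are distinct, and the $\bar x_j^U$ are $h$-orthogonal vectors of norm $2$. By (\ref{balance}), $\beta\geq1$.
In the same way, the functions $e_{z_l}$ have a common quadratic part $Q$ and distinct linear parts $b_l$.

The word of $\bar z_l-\bar x_j$ has exactly one non-zero entry outside $\Omega$.
After adding any constant on $\Omega$, it still has weight $6$ or $9$.
So the level sets of $e_{z_l}-e_{x_j}$ have sizes $1$, $4$ and $4$.
If $Q$ were degenerate, these sizes would be multiples of $3$. If $Q$ were hyperbolic, they would be $5$, $2$ and $2$.
Hence $Q$ is anisotropic, and $\sum_v\omega^{Q(v)}=-3$. Completing the square gives
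$e_{z_l}(v)-e_{x_j}(v)=Q(v-v_{jl})+\mu_{jl}$, where
\begin{equation}\label{mu}
\mu_{jl}=B(a_j,b_l)+\varphi_j+\psi_l
\end{equation}
for a non-degenerate bilinear form $B$ and constants $\varphi_j,\psi_l\in\F_3$. Consequently
$$h(\bar z_l^U,\bar x_j^U)=-\tfrac23\,\omega^{\mu_{jl}},\qquad h(\bar z_l,\bar x_j)=-\tfrac23\,(\omega^{\mu_{jl}}+1),$$
and (\ref{herm}) forces $\mu_{jl}=\pm1$.

\medskip\noindent\emph{Step 3: the contradiction.}
Pairing the relation in (\ref{balance}) with $\bar x_j^U$ gives $\sum_l\omega^{\mu_{jl}}=-3$.
Comparing real and imaginary parts, we see that $\beta=6$, hence $\alpha=6$,
and that every row of the matrix $(\mu_{jl})$ has three entries $1$ and three entries $-1$.

Any six points of $\F_3^2$ contain an affine line, so we may assume that $a_1+a_2+a_3=0$.
By (\ref{mu}), the sum $\mu_{1l}+\mu_{2l}+\mu_{3l}\in\F_3$ does not depend on $l$.
Regard the entries as the integers $\pm1$. Then these six sums lie in $\{\pm1,\pm3\}$, are congruent modulo $3$, and add up to zero.
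They must all be $\pm3$, which means that the first three rows coincide.
By (\ref{mu}), $B(a_1-a_2,b_l)$ is then independent of $l$.
But a non-zero linear form on $\F_3^2$ is not constant on six distinct points.
\end{proof}

Lemma~\ref{cases} and Propositions~\ref{caseone} and~\ref{casetwo} prove Theorem~\ref{cyclic}.

\end{document}
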